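# The nodal–magnetic and linkage theorems from one Hessian counted twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon and Goresky described the critical points of a simple eigenvalue of a magnetic operator on a graph whose eigenvector has at most one zero. With no zero, the Morse index is the nodal surplus. With one zero, the point lies generically on a Morse–Bott manifold of planar polygons. We prove both theorems in full by expanding one function to second order in two coordinate systems. The same computation gives the index and nullity at every critical point of a simple eigenvalue, with no genericity assumption.

## 1. Introduction

### Notation

Let $G=(V,E)$ be a finite simple graph with $n$ vertices and first Betti number $\beta$. Let $h$ be a real symmetric matrix such that, for $r\ne s$, we have $h_{rs}\neq0$ exactly when $rs\in E$. Let $\mathbb T$ be the torus of Hermitian matrices $H$ with $H_{rr}=h_{rr}$ and $|H_{rs}|=|h_{rs}|$. Local coordinates at $H\in\mathbb T$ are given by
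$$(H_\alpha)_{rs}=e^{i\alpha_{rs}}H_{rs},$$
where $\alpha$ is real, antisymmetric and supported on $E$.

For $\theta\in\mathbb R^V$, put $(d\theta)_{rs}=\theta_r-\theta_s$ on edges. The map $H\mapsto H_{d\theta}=e^{i\theta}He^{-i\theta}$ is a *gauge transformation*. Let $\mathcal M$ be the quotient of $\mathbb T$ by these maps.

Each gauge class contains exactly one matrix with prescribed phases on a spanning forest. The remaining phases identify $\mathcal M$ with $(\mathbb R/2\pi\mathbb Z)^\beta$. With $h$ as origin, $\mathbb T\to\mathcal M$ is a surjective homomorphism. It maps the subgroup of real matrices, called *signings* of $h$, onto $\{0,\pi\}^\beta$. These $2^\beta$ classes are the *symmetry points*, and each contains equally many signings.

The eigenvalues $\lambda_1\le\dots\le\lambda_n$ are functions on $\mathbb T$ and on $\mathcal M$. As in [AG], a point is *critical* for $\lambda_k$ unless $\lambda_k$ is smooth near it and has nonzero differential there. The critical set is therefore closed.

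Write $n_+$ and $n_-$ for the numbers of positive and negative eigenvalues of a Hermitian matrix or a real quadratic form. Criticality and $n_\pm(\operatorname{Hess}\lambda_k)$ are the same on $\mathbb T$ as on $\mathcal M$. Nondegeneracy always refers to $\mathcal M$.

Suppose $\lambda_k(H)$ is simple with eigenvector $\psi$. The numbers
$$p_{rs}=\bar\psi_rH_{rs}\psi_s\qquad(rs\in E)$$
are gauge invariant. When they are real, the *nodal count* $\phi(H,k)$ is the number of edges with $p_{rs}>0$. The *nodal surplus* is $\sigma(H,k)=\phi(H,k)-(k-1)$.

Let $P_s$ be the probability that $\sigma(h',k)=s$ for a uniformly random signing $h'$ and label $k$. It is defined when all signings have simple eigenvalues and nowhere-vanishing eigenvectors.

### The theorems

The principal new result of [AG] is the linkage theorem, Theorem 2 below. Its proof there depends on Theorem 1, the other result announced in the abstract of [AG]. We prove both.

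**Theorem 1** ([AG, Theorem 3.2]).

1. Every symmetry point is critical for $\lambda_k$.
2. If these are the only critical points and they are nondegenerate, then exactly $\binom\beta s$ of them have index $s$.
3. If $\lambda_k(H)$ is simple, then $H$ is critical if and only if all $p_{rs}$ are real. In that case $H$ is gauge equivalent to a matrix whose $rs$ entry is real whenever $\psi_r\psi_s\ne0$.
4. If $H$ is such a critical point and $\psi$ vanishes nowhere, then $[H]$ is a symmetry point.
5. The critical point in (4) is nondegenerate and has index $\sigma(H,k)$.
6. If $h$ has constant diagonal and $P$ is defined, then $P_s=P_{\beta-s}$.
7. Suppose that, for every $k$, the eigenvalue $\lambda_k$ is simple with nowhere-vanishing eigenvector at each of its critical points. Then $P_s=2^{-\beta}\binom\beta s$.

Now let $H$ be a critical point at which $\lambda=\lambda_k(H)$ is simple and $\psi$ vanishes at exactly one vertex $0$, of degree $d$. Choose the gauge so that $\psi\ge0$. Deleting row and column $0$ of $H$ gives a matrix $D$. It is real by Theorem 1(3), and it has $\lambda$ as an eigenvalue.

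For the neighbours $r$ of $0$ put $\ell_r=|h_{0r}|\psi_r$, and define
$$\Theta=\Big\{b\in\mathbb C^d:\ |b_r|=\ell_r,\ \sum_r b_r=0\Big\}\Big/S^1,$$
$$F'=\{[H']:\ H'\in\mathbb T\text{ agrees with }H\text{ off the edges at }0,\ \ H'\psi=\lambda\psi\}.$$
Let $F\subset\mathcal M$ be the union of the components of the critical set of $\lambda_k$ that contain $[H]$ and $[\bar H]$. For $H'$ with $\lambda_k(H')$ simple and orthonormal eigenvectors $f_j$, put
$$c(H')=\sum_{j\ne k}\frac{|f_j(0)|^2}{\lambda_k(H')-\lambda_j(H')}.$$

**Theorem 2** ([AG, Theorem 4.4]). Assume that

- (i) $\lambda=\lambda_{k'}(D)$ is a simple eigenvalue of $D$;
- (ii) $\sum_r\pm\ell_r\ne0$ for every choice of signs;
- (iii) $\lambda_k$ is simple at every point of $F$.

Then $F=F'$. This set is a Morse–Bott critical submanifold of dimension $d-3$, diffeomorphic to $\Theta$. At every $[H']\in F$ we have $c(H')\neq0$ and
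$$\operatorname{ind}F=\sigma(D,k')+\begin{cases}2&\text{if }c(H')<0,\\0&\text{if }c(H')>0.\end{cases}$$

In [AG], the condition $c\ne0$ on $F$ is an additional hypothesis.

### Previous proofs

Theorem 1(3) is due to Band, Berkolaiko and Weyand [BBW]. Theorem 1(5) is the nodal–magnetic theorem of Berkolaiko [B], who proved it by cutting the graph to a tree and applying Fiedler's theorem on trees.

The simplest earlier proof of Theorem 1(5) that I know is Colin de Verdière's [CdV]. He constructs a Hodge decomposition for an indefinite form on 1-forms and computes its index on exact forms. He then shows that the eigenvector is stationary in the complementary directions. Berkolaiko, Bronski and Goresky [BBG] build on this to identify the Hessian with the dual of a weighted form on cycles.

For Theorem 2, [AG] applies that Hodge decomposition to $G-0$ and splits the tangent space into three parts. Three Hessian blocks are then computed by second-order perturbation theory. One block needs Theorem 1(5), and another needs the derivative of the eigenvector. Alon, Berkolaiko and Goresky [ABG] extend the result to arbitrary zero sets for generic $h$. They call the index computation the most substantial piece of their paper.

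### What is new

The proofs above use gauge freedom to normalize the potential $\alpha$. We consider
$$R(\alpha,x)=\langle x,(H_\alpha-\lambda)x\rangle$$
and use gauge freedom to make the *test vector* $x$ real, leaving every $\alpha_{rs}$ free.

Suppose, for example, that $\psi$ has no zeros. With $x$ complex, the index of $R$ is $\operatorname{ind}\lambda_k+2(k-1)$. With $x$ real, the quadratic part of $R$ has no mixed terms, and its index is visibly $\phi+(k-1)$. Equating the two gives the nodal–magnetic theorem. Each zero of $\psi$ only adds a term of Lagrange-multiplier type.

Thus one computation, Proposition 3, replaces the Hessian arguments for both theorems. It needs no Hodge decomposition, tree theorem, second-order perturbation formula or formula for the derivative of an eigenvector. It also yields the index formula of [ABG] and extends it to all non-generic cases with $\lambda_k$ simple (§5).

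Several ingredients have precedents. The first count is the reduction principle of [B, §4], and the diagonal edge form is that of [CdV]. Counting one inertia in two ways is also the method of [BCCM] and [BK]. Making the field real is known in physics as the unitary gauge.

Beyond calculus and linear algebra, we use two standard facts:

- A simple eigenvalue of a smooth Hermitian family is locally smooth and has a smooth unit eigenvector [K].
- A Morse function on a $\beta$-torus has at least $\binom\beta s$ critical points of index $s$ [M, §5]. This is needed only for Theorem 1(2) and (7).

## 2. The inertia formula

Let $\lambda=\lambda_k(H)$ be simple, with unit eigenvector $\psi$. After a gauge transformation, $\psi\ge0$. Put
$$A=H-\lambda,\qquad N=\{r:\psi_r>0\},\qquad Z=V\setminus N.$$

For $r\in Z$, let $W_r\subset\mathbb C$ be the real span of the numbers $iH_{rs}\psi_s$ with $s\in N$. Define real vector spaces
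$$W=\bigoplus_{r\in Z}W_r\subset\mathbb C^Z,\qquad U=\mathbb R^N\oplus W^\perp,$$
where $W^\perp$ is the orthogonal complement in $\mathbb C^Z$ for $\operatorname{Re}\langle\cdot,\cdot\rangle$. Write $A|_U$ for the real quadratic form $\langle u,Au\rangle$ on $U$.

**Proposition 3.** The point $H$ is critical for $\lambda_k$ if and only if all $p_{rs}$ are real. In that case, let $e_-$ and $e_+$ be the numbers of edges with $p_{rs}>0$ and $p_{rs}<0$, respectively. Then
$$\boxed{\,n_\pm(\operatorname{Hess}\lambda_k)+2n_\pm(A)=e_\pm+n_\pm(A|_U)+\dim_{\mathbb R}W.\,}\tag{1}$$

*Proof.* We expand $R(\alpha,x)=\langle x,(H_\alpha-\lambda)x\rangle$ at $(0,\psi)$ in two coordinate systems.

First let $v(\alpha)$ be a smooth unit eigenvector for $\lambda_k(H_\alpha)$ with $v(0)=\psi$, and put $x=v(\alpha)+z$. Then, exactly,
$$R=\big(\lambda_k(H_\alpha)-\lambda\big)\big(1+2\operatorname{Re}\langle v(\alpha),z\rangle\big)+\langle z,(H_\alpha-\lambda)z\rangle.\tag{2}$$

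Next put $x=\psi+y$, use $A\psi=0$, and expand $e^{i\alpha_{rs}}$. Up to terms of order three,
$$R=-2\sum_{rs\in E}\alpha_{rs}\operatorname{Im}p_{rs}+Q(\alpha,y),\tag{3}$$
where each edge is counted once and
$$Q=-\sum_{rs\in E}\alpha_{rs}^2\operatorname{Re}p_{rs}+\langle y,Ay\rangle+2\operatorname{Re}\langle y,w\rangle,\qquad w_r=i\sum_s\alpha_{rs}H_{rs}\psi_s.$$

Comparing the linear terms of (2) and (3) proves the criterion. Assume now that it holds. Then $(0,\psi)$ is a critical point of $R$, so $n_\pm(Q)$ can be computed in either coordinate system.

**First count.** The quadratic part of (2) is $\frac12\operatorname{Hess}\lambda_k(\alpha,\alpha)+\langle z,Az\rangle$. Since $z$ is complex, each eigenvalue of $A$ is counted twice. So $n_\pm(Q)$ is the left side of (1).

**Second count.** We have $R(\alpha+d\theta,e^{i\theta}x)=R(\alpha,x)$. For $x$ near $\psi$, take $\theta_r=-\arg x_r$ on $N$ and $\theta_r=0$ on $Z$. This defines a smooth retraction that preserves $R$ and maps onto the slice where $x$ is real on $N$. Restricting $Q$ to $y\in\mathbb R^N\oplus\mathbb C^Z$ therefore leaves $n_\pm(Q)$ unchanged.

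On this slice, write $y=u+t$ with $u\in U$ and $t\in W$. For $r\in N$, the number $y_r$ is real and $w_r$ is imaginary. So only $w_Z=(w_r)_{r\in Z}\in W$ contributes to $\operatorname{Re}\langle y,w\rangle$. Let $\Pi$ be the real orthogonal projection of $\mathbb C^V$ onto $W$. Then
$$Q=-\sum_{rs\in E}p_{rs}\alpha_{rs}^2+\langle u,Au\rangle+\operatorname{Re}\langle t,t'\rangle,\qquad t'=2w_Z+\Pi(2Au+At).$$

The first sum involves only edges inside $N$. The vector $w_Z$ involves only edges between $Z$ and $N$, and it ranges over all of $W$. Hence $u$, $t$, $t'$ and the $\alpha_{rs}$ inside $N$ are independent linear variables.

The pairing $\operatorname{Re}\langle t,t'\rangle$ on $W\oplus W$ has $\dim W$ squares of each sign. So $n_\pm(Q)$ is the right side of (1). ∎

## 3. Proof of Theorem 1

If a simple eigenvalue has a nowhere-vanishing eigenvector, then the graph is connected. Indeed, the restriction of the eigenvector to any component is again an eigenvector.

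**(3) and (4).** The criterion is in Proposition 3. In the gauge $\psi\ge0$, it says that $H_{rs}$ is real for $r,s\in N$. If $N=V$, then $H$ is a signing.

**(5).** Here $W=0$, $U=\mathbb R^V$ and $A$ is real, so formula (1) reads
$$n_\pm(\operatorname{Hess}\lambda_k)=e_\pm-n_\pm(A).$$
The index is $\phi(H,k)-(k-1)$, and the rank is $|E|-(n-1)=\beta$.

**(1).** For real $H$ we have $H_{-\alpha}=\overline{H_\alpha}$, so $\lambda_k(H_\alpha)$ is even in $\alpha$. If it is smooth near $0$, its differential there vanishes.

**(2).** There are $2^\beta=\sum_s\binom\beta s$ critical points, so every Morse inequality is an equality.

**(6).** Let $a$ be the common diagonal entry. The involution $h'\mapsto2aI-h'$ of the signings preserves eigenvectors. It sends $k$ to $n+1-k$ and $\phi$ to $|E|-\phi$. Hence it sends $\sigma$ to $\beta-\sigma$.

**(7).** By parts (1), (4), (5) and (2), for each $k$ exactly $\binom\beta s$ symmetry points have surplus $s$. Each symmetry point contains equally many signings. ∎

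## 4. Proof of Theorem 2

Here $N=V\setminus\{0\}$, and $G-0$ is connected by (i). The numbers $H_{0r}\psi_r$ sum to zero, so $\Theta$ is nonempty. By (ii), no polygon in $\Theta$ lies on a line. In particular $d\ge3$, $G$ is connected, and $\beta=|E|-n+1$.

**Step 1: $F'$ is a submanifold diffeomorphic to $\Theta$.** A matrix $H'$ that agrees with $H$ off the edges at $0$ is determined by the numbers $b_r=H'_{0r}\psi_r$. The equation $H'\psi=\lambda\psi$ says that $\sum b_r=0$. A gauge transformation at $0$ rotates all the $b_r$ together, so we may fix one of them, $b_s$.

Use coordinates on $\mathcal M$ given by a spanning tree of $G-0$ together with the edge $0s$. The other $b_r$ then parametrize a coordinate torus of dimension $d-1$. Both $F'$ and $\Theta$ are the zero set of $\sum b_r$ in this torus.

On the zero set, the differential of $\sum b_r$ has image $\operatorname{span}_{\mathbb R}\{ib_r:r\ne s\}$. This is $\mathbb C$, because the polygon does not lie on a line. So $F'\cong\Theta$ is a compact submanifold of dimension $d-3$.

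**Step 2: the Hessian.** Call $[H']\in F'$ *good* if $\lambda$ is the $k$-th eigenvalue of $H'$ and is simple. The point $[H]$ is good. Since $\lambda$ is an eigenvalue throughout $F'$, the good points form an open subset of $F'$.

Good points are critical by Proposition 3. At such a point $W=\mathbb C$ and $U=\mathbb R^N$, so (1) reads
$$n_\pm(\operatorname{Hess}\lambda_k)=e_\pm+n_\pm(D-\lambda)+2-2n_\pm(H'-\lambda).$$
Since $e_-=\phi(D,k')$ and $e_++e_-=|E|-d$, we obtain
$$\text{index}=\sigma(D,k')+2(k'+1-k),\tag{4}$$
$$\text{rank}=(|E|-d)+(n-2)+4-2(n-1)=\beta-(d-3).$$

The kernel of the Hessian contains the tangent space of $F'$, so by dimension it equals that space. This is the Morse–Bott condition.

Near a good point, choose coordinates $(\xi,\eta)$ with $F'=\{\eta=0\}$. Then $\partial_\eta^2\lambda_k$ is invertible. By the implicit function theorem, $\partial_\eta\lambda_k=0$ forces $\eta=0$ locally. So near a good point the critical set coincides with $F'$.

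**Step 3: $F=F'$.** Let $C$ be the component of the set of good points that contains $[H]$. It lies in the closed set $F\cap F'$. At any limit point of $C$, we have $\lambda_k=\lambda$ by continuity, and this eigenvalue is simple by (iii). So the limit point is good, and $C$ is closed.

By Step 2, $C$ is open both in $F'$ and in the critical set. It is therefore a component of each. Let $C^*$ be its complex conjugate. Then $F=C\cup C^*$ by definition, and $F'=C\cup C^*$ by Lemma 4 in the appendix. Thus $F=F'$, and all its points are good.

**Step 4: the sign of $c$.** Let $H'$ represent a point of $F'$ as in Step 1. Put $A=H'-\lambda$, $c=c(H')$ and
$$y=\sum_{j\ne k}\frac{\overline{f_j(0)}}{\lambda_j(H')-\lambda}\,f_j.$$
Then $y_0=-c$. Since $\psi_0=0$, we also have $Ay=\delta_0$, the unit vector at $0$.

If $c=0$, then $y\in\mathbb C^N$ and $(D-\lambda)y=0$. By (i), $y$ is a multiple of $\psi$, which contradicts $Ay=\delta_0$.

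So $c\ne0$ and $\mathbb C^V=\mathbb C^N\oplus\mathbb Cy$. This splitting is $A$-orthogonal, and $\langle y,Ay\rangle=-c$. Counting negative squares gives $k=k'+1$ if $c>0$ and $k=k'$ if $c<0$. Substituting in (4) finishes the proof. ∎

## 5. Two further consequences

In the setting of §2, let $H$ be critical. Let $B\subset Z$ be the set of zeros of $\psi$ that have a neighbour in $N$, and put $Z_0=Z\setminus B$. Write $A_S$ for the principal submatrix of $A$ on $S$.

**Arbitrary zero sets.** Suppose that none of the polygons $(H_{rs}\psi_s)_{s\in N}$, for $r\in B$, lies on a line. Then $W=\mathbb C^B$ and $U=\mathbb R^N\oplus\mathbb C^{Z_0}$. No edge joins $N$ to $Z_0$, so (1) gives
$$\operatorname{ind}\lambda_k=\phi(H,k)+n_-(A_N)+2n_-(A_{Z_0})+2|B|-2(k-1).$$
If also $\dim\ker A_N=1$ and $A_{Z_0}$ is invertible, the rank is $\beta(G[N])+2|B|$. These are the index and normal nondegeneracy statements of [ABG, Theorem 3.2(3)], proved there for generic $h$.

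**Real matrices whose eigenvector has zeros.** This case is excluded by the genericity assumptions of [AG] and [ABG]. If $H$ is real, then $W=i\mathbb R^B$ and $U=\mathbb R^V\oplus i\mathbb R^{Z_0}$. Hence
$$n_\pm(\operatorname{Hess}\lambda_k)=e_\pm+|B|+n_\pm(A_{Z_0})-n_\pm(A).$$
If $G$ is connected and $\psi$ has a single zero, of degree $d$, the nullity on $\mathcal M$ is therefore exactly $d-2$.

For Schrödinger operators, [CdV, Appendix C] gave the lower bound $|d_+-d_-|$, where $d_\pm$ count the neighbours of the zero at which the eigenvector is positive or negative. The example there, with $d=4$ and nullity $2$, agrees with our formula.

## Appendix: connectivity of polygon spaces

The following fact is classical [LW, KM], and [AG] quotes it. We include a proof for completeness.

**Lemma 4.** Let $\ell_1,\dots,\ell_d>0$ and $X=\{b\in\mathbb C^d:|b_j|=\ell_j,\ \sum b_j=0\}$. If $X$ is nonempty, it is the union of one connected component and its complex conjugate. The same therefore holds for $X/S^1$.

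*Proof.* For $d\le3$, the lengths determine the polygon up to rotation and reflection. Let $d\ge4$, and let $\ell_1,\ell_2$ be the two smallest lengths. The subset where $|b_1+b_2|=\ell_1+\ell_2$ is a polygon space with $d-1$ sides. By induction, it suffices to show that every component of $X$ meets this subset.

On a given component, maximize $\rho=|b_1+b_2|=|b_3+\dots+b_d|$. Suppose that the maximum satisfies $\rho<\ell_1+\ell_2$. Since $\ell_1+\ell_2\le\ell_3+\dots+\ell_d$, neither of the chains $(b_1,b_2)$ and $(b_3,\dots,b_d)$ is fully stretched.

In such a chain, with sum $S$, some bar satisfies $S-b_j\notin[0,\infty)b_j$. Otherwise all its bars would be positive multiples of $S$. Turning this bar towards $S-b_j$ strictly increases $|S|$. So both chains can be deformed continuously to have end-to-end length $\rho+\tau$, for $0\le\tau\le\varepsilon$.

For each $\tau$, the rotations of the first chain that close the polygon form a point, or a circle if $\rho+\tau=0$. The resulting polygons form a compact set that maps onto $[0,\varepsilon]$ with connected fibres. This set is therefore connected, which contradicts the maximality of $\rho$. ∎
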